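# Ising model critical temperature in directed lattices of high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract:** On the directed hypercubic lattice each spin feels $d$ of its $2d$ neighbours. For heat bath dynamics with typewriter updating and large $d$, we prove that ferromagnetism sets in at $k_BT_c/J=d-1-\frac1{3d}-\frac2{d^2}+\dots$, and that this asymptotic series exists to all orders. The transition is confined to a temperature window narrower than every power of $1/d$. Above the window the magnetisation decays exponentially. Below it there is a spontaneous magnetisation, asymptotic to the Curie–Weiss curve with the shifted $T_c$.

## Introduction

Lima and Stauffer [1] simulated directed lattices in two to five dimensions. They reported Arrhenius flipping times instead of a spontaneous magnetisation for $d=2,3$, and left open whether a true $T_c$ appears in any finite dimension. Godrèche and Bray [2] showed that the square lattice is disordered, while directed Cayley trees with at least three branches order. Lipowski et al. [3] found numerically a transition on the cubic lattice with random sequential updating. For typewriter updating, order at sufficiently low temperature for every $d\ge3$ follows from Toom's stability theorem [4].

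Toom's theorem needs small noise, whereas near the transition in high dimension every spin is almost a fair coin. To our knowledge, not even the leading behaviour of $T_c$ for large $d$ had been proved. Here we obtain all orders. Such series go back to Fisher and Gaunt [5] for the undirected model, and were proved for self-avoiding walks and percolation by Hara and Slade [6].

We derive an exact memory equation for the magnetisation, in the spirit of Zwanzig [7], and bound its fronts by subsolutions as in [8]. A third-derivative term makes these fronts erode islands of the wrong sign. This mechanism is known at the physical level [9,10]. Our contour lemma adapts Toom's argument in the form given by Gács [11], and the last step for the paramagnet is a finite-size criterion of Aizenman–Holley type [12].

## Lattices

The *level* of $x\in\mathbb Z^d$ is $t(x)=\sum_i x_i$, and its *parents* are the sites $x-e_i$. Its ancestors $n$ levels lower are at *depth* $n$. Put
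$$Pv(x)=\frac1d\sum_i v(x-e_i),\qquad F(v)_x=\tanh\big(bPv(x)\big),\qquad b=\frac{dJ}{k_BT}.$$
A typewriter sweep draws every spin after its parents, so we may go level by level. Given level 0, the heat bath rule is
$$\sigma(x)=\operatorname{sign}\big(F(\sigma)_x-X_x\big),$$
with independent $X_x$ uniform on $[-1,1]$. We write $\sigma_t$ for the configuration on level $t$.

Let $\sigma^\pm$ start from all spins up or down, with the same $X_x$. The rule is monotone, so every other run lies between them. The magnetisation $m_t$ of $\sigma^+_t$ equals the probability that $\sigma^+$ and $\sigma^-$ differ at a site of level $t$. It decreases to a limit $m$. For $b>1$, let $m_{CW}(b)$ be the positive root of $v=\tanh bv$.

**Theorem.** *Let $\ell=\lfloor d^{1/20}\rfloor$. For all large $d$ there is a number $b_*=b_*(d)$ with the following properties.*

*(a) If $0\le b\le b_*-e^{-\ell}$, then $m_t\to0$ exponentially, and the stationary state is unique.*

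*(b) If $b\ge b_*+e^{-\ell}$, then $m>0$. Uniformly in these $b$,*
$$m=(1+o(1))\,m_{CW}(b/b_*)\qquad(d\to\infty).$$
*If the levels have periods $L(e_i-e_j)$ with $L\ge L_0(d)$, the mean magnetisation stays above $m/2$ for $t\le e^{cL}$.*

*(c) $b_*$ has an asymptotic expansion to all orders in $1/d$, with rational coefficients, and*
$$b_*=1+\frac1d+\frac4{3d^2}+\frac{11}{3d^3}+O(d^{-4}).$$
*Hence every temperature at which order appears or disappears satisfies*
$$\frac{k_BT_c}{J}=d-1-\frac1{3d}-\frac2{d^2}+O(d^{-3}).$$

Throughout, $d$ is large and $C,c$ are positive absolute constants. The kernel $p_n$ of $P^n$ satisfies
$$p_n(x,z)\le (n/d)^n,\qquad \sum_z p_n(x,z)p_n(x',z)\le(n/d)^{n+1}\quad(x\ne x').\tag{1}$$
The first bound follows from $p_n\le n!/d^n$. For the second, choose $i$ with $x_i>x_i'$. A walk from $x$ to a common ancestor must use direction $i$, which has probability at most $n/d$.

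## Memory Equation

We consider smooth functions $W$ of finitely many variables $v_y\in[-1,1]$ on one level. Let $M_y$ be linear interpolation between $v_y=\pm1$, and $M=\prod_yM_y$. Thus $MW(v)$ is the mean of $W$ for independent spins with means $v$. Define
$$QW=M(W\circ F),\qquad g_{n,x}=Q^nv_x,\qquad R_nW=Q(M-1)(W\circ g_{n-1}).$$
The map $g_n$ gives the means $n$ levels after an independent start. Set
$$\Pi_0^x=MF_x,\qquad \Pi_1^x=0,\qquad \Pi_N^x=\sum_{n=2}^NR_n\Pi^x_{N-n}.$$
Each $\Pi^x_N$ is an odd multilinear function of the variables at depth $N+1$ below $x$.

Start from any fixed configuration and let $u_t=E\sigma_t$. For multilinear $W$, telescoping the numbers $E\,W(g_n(\sigma_{t-n}))$, $0\le n\le t$, gives
$$E\,W(\sigma_t)=W(u_t)+\sum_{n=2}^tE\,R_nW(\sigma_{t-n}),$$
since $R_1W=0$. Iterating this identity gives the exact equation
$$u(x)=\sum_{N=0}^t\Pi^x_N(u_{t-N}),\qquad t(x)=t+1.\tag{2}$$

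To bound its terms, let $1\le b\le1+1/\ell$ and put
$$\|W\|_\rho=\sum_{\alpha,j}\frac{\rho^{|\alpha|}\ell^{-3j}}{\alpha!\,j!}\sup_{v,b}|\partial_v^\alpha\partial_b^jW|,\qquad \kappa=1+\frac5\ell,\qquad\rho_N=\frac{\kappa^{-2N}}{\ell}.$$
The next lemma also holds with $\ell$ replaced by any integer between a large absolute constant and $d^{1/20}$.

**Lemma 1.** *For $N\le3\ell$,*
$$\|\Pi^x_N\|_{\rho_N}\le2(C\ell^3/d)^N,\qquad \|\partial_y\Pi^x_N\|_{\rho_N}\le2(C\ell^5/d)^{N/2}p_{N+1}(x,y).$$

*Proof.* All radii below lie in $[e^{-30}/\ell,1/\ell]$. The norm is submultiplicative, and $\sum_y\|\partial_yW\|_\rho=\frac{d}{d\rho}\|W\|_\rho$. It is a power series in $\rho$ with nonnegative coefficients. So $j\le2$ summed derivatives cost a factor $C\ell^{2j}$ if the radius is enlarged by a factor $\kappa$.

The operator $M_z$ increases neither $\|W\|_\rho$ nor $\|\partial_yW\|_\rho$. The function $(M_z-1)H$ vanishes at $v_z=\pm1$ and has second derivative $-\partial_z^2H$. It is therefore bounded by $\frac12\sup|\partial_z^2H|$, and its $v_z$-derivative by $2\sup|\partial_z^2H|$. Applying this to all derivatives in the other variables, and telescoping over $z$, gives
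$$\|(M-1)H\|\le\sum_z\|\partial_z^2H\|,\qquad \|\partial_y(M-1)H\|\le3\|\partial_y^2H\|+\sum_z\|\partial_y\partial_z^2H\|.\tag{3}$$

By Faà di Bruno's formula, $\|W\circ g\|_\rho\le\|W\|_{\rho'}$ whenever $\|g_x\|_\rho-\sup|g_x|\le\rho'$ for all $x$. This bound and the bound for $M$ remain true when the terms of order zero are omitted.

For $bPv(x)$ the norm without that term is at most $r=(1+\ell^{-1}+\ell^{-3})\rho+\ell^{-3}$. Since $|\tanh|\le1$ on the strip $|\operatorname{Im}z|\le\pi/4$, for $F_x$ it is at most $r+2r^2\le\kappa\rho$. Likewise $\|\partial_yF_x\|_\rho\le2p_1(x,y)$. Hence
$$\begin{gathered}\|QW\|_\rho\le\|W\|_{\kappa\rho},\qquad \|\partial_yQW\|_\rho\le2\sum_x\|\partial_xW\|_{\kappa\rho}\,p_1(x,y),\\ \|W\circ g_n\|_\rho\le\|W\|_{\kappa^n\rho},\qquad\|\partial_yg_{n,x}\|_\rho\le2^np_n(x,y).\end{gathered}\tag{4}$$

Now let $W$ be multilinear, $2\le n\le N$, $g=g_{n-1}$ and $H=W\circ g$. Since $g$ is also multilinear,
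$$\partial_z^2H=\sum_{x\ne x'}\big((\partial_x\partial_{x'}W)\circ g\big)\,\partial_zg_x\,\partial_zg_{x'}.$$
Equations (1), (3) and (4) give
$$\|R_nW\|_{\rho_N}\le\|(M-1)H\|_{\kappa\rho_N}\le C\ell^4(4n/d)^n\|W\|_{\rho_{N-n}}.\tag{5}$$

For the second estimate in (3), bound the norm of one factor $\partial_zg_{x'}$ by $(2n/d)^{n-1}$, and do the same in $\partial_y^2H$. If the extra derivative $\partial_y$ falls on $W$, it produces a factor $\partial_yg$, which (4) bounds. If it falls on $\partial_zg_x$, use $\sum_z\|\partial_z\partial_yg_x\|\le C\ell^22^{n-1}p_{n-1}(x,y)$. Every term has at most two summed derivatives, so
$$\|\partial_yR_nW\|_{\rho_N}\le C\ell^4(8n/d)^{n-1}\sum_x\|\partial_xW\|_{\rho_{N-n}}\,p_n(x,y).$$
Finally, $\Pi_N$ is a sum of at most $2^N$ terms $R_{n_j}\cdots R_{n_1}\Pi_0$ with $\sum n_i=N$, and $n_i-1\ge n_i/2$. ∎

For $\ell=\lfloor d^{1/20}\rfloor$, $1\le N\le3\ell$ and $0\le j\le4$, the lemma gives
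$$\sum_{y_1,\dots,y_j}\sup|\partial_{y_1}\cdots\partial_{y_j}\partial_y\Pi^x_N|\le d^{-N/4}p_{N+1}(x,y).\tag{6}$$
The same bound holds for $\sup|\partial_b\partial_y\Pi_N^x|$. The nonzero derivatives of $\Pi_0^x$ are averages of those of $F_x$. So (6) holds for $N=0$ with a factor $C$, and $p_1/3\le\partial_y\Pi_0^x\le2p_1$. In particular $m_t\ge3^{-t}$.

Define
$$\Gamma_x=\sum_{N<\ell}\Pi_N^x,\qquad a_N=\sum_y\partial_y\Pi^x_N(0),\qquad\varepsilon=\sum_{N<\ell}a_N-1.$$
If $S$ is a sum of $d$ fair signs, then $a_0=E[S\tanh(bS/d)]$. Its moments give
$$a_0=b-b^3\Big(\frac1d-\frac2{3d^2}\Big)+b^5\Big(\frac2{d^2}-\frac4{d^3}\Big)-\frac{17b^7}{3d^3}+O(d^{-4}).\tag{7}$$
By Lemma 1 the other $a_N$ sum to $o(1/d)$, and $d\varepsilon/db=1+o(1)$. **We define $b_*$ as the unique zero of $\varepsilon$.** Then $b_*=1+(1+o(1))/d$ and $\varepsilon=(1+o(1))(b-b_*)$.

Let $\gamma(v)$ be the value of $\Gamma_x$ on the constant field $v$. By (6) and the law of large numbers, uniformly on $[-1,1]$,
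$$\gamma(v)=\tanh v+o(1),\qquad\gamma(v)=(1+\varepsilon)v-\omega v^3+O(|v|^5),\qquad\omega=\tfrac13+o(1).\tag{8}$$

## Local Magnetisation

We keep $1\le b\le 1+1/\ell$ and set
$$\delta=d^{-\ell/5},\quad\theta=e^{-4\ell},\quad\tau_1=\lceil2e^{7\ell}\rceil,\quad\tau=\lceil e^{9\ell}\rceil,\quad\eta=\exp(-d^{\ell/4}).$$
For $t(y)\ge\ell$, the local magnetisation is $\phi(y)=E[\sigma(y)\mid\sigma_{t(y)-\ell}]$.

Given $x$ with $t(x)\ge2\ell$, let $u$ be the conditional mean given level $\max(0,t(x)-3\ell)$. Call $x$ an *error* if $|\phi(y)-u(y)|>\delta$ for some $y$ at depth $0,\dots,2\ell$ where $\phi$ is defined. If $x$ is not an error, (2) and (6) give
$$|\phi(x)-\Gamma_x(\phi)|\le5\delta.\tag{9}$$

The *cone* with apex $x$ and height $h\le t(x)-3\ell$ consists of the sites at depths $0,\dots,h+2\ell-1$. In it we use the time $s=h-\text{depth}$. The $2\ell$ levels with $s\le0$ form its *base*. A cone without errors is *clean*.

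**Lemma 2.** *(i) Given any configuration on level $\max(0,t(x)-2\tau)$, a cone of height at most $\tau$ is clean with probability at least $1-\eta$.*

*(ii) In a clean cone, let $|\psi|\le1$ and $\Gamma_y(\psi)\ge\psi(y)+6\delta$ for $s(y)>-\ell$. If $\phi\ge\psi$ on the base, then $\phi\ge\psi$ in the whole cone.*

*(iii) Suppose $\gamma(v)-v\ge e^{-6\ell}$ on $[v_1,v_2]\subset[-1,1]$. If $\phi\ge v_1$ on the base of a clean cone, then $\phi\ge v_2$ for $s\ge\tau_1$.*

*Parts (ii) and (iii) also hold for $-\phi$.*

*Proof.* (i) Reveal the spins one at a time, level by level. Then $\phi(y)-u(y)$ is a sum of martingale increments from sites $z$ at depths $\ell\le n<3\ell$ below $y$. By (4) each is at most $2^{n+1}p_n(y,z)$, and by (1) the squares of these bounds sum to at most $d^{-0.9\ell}$. Azuma's inequality bounds the probability of a deviation above $\delta$ by $2\exp(-d^{\ell/2}/2)$. There are at most $e^{2d^2}$ such events in the cone.

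(ii) Let $w=\phi-\psi$, and suppose $w\ge0$ at all times before $s$, where $s>-\ell$. By (6), (9) and the mean value theorem, at time $s$
$$w\ge\tfrac13Pw-\sum_{N=2}^{\ell-1}d^{-N/4}P^{N+1}w+\delta.$$
Let $\Delta_s$ be the maximum of $(\frac16Pw-w)_+$ at time $s$. Then $P^{j+1}w\le6(P^jw+\Delta_{s-j})$, so $P^{N+1}w\le6^N(Pw+\sum_{j=1}^N\Delta_{s-j})$. Therefore
$$w\ge\tfrac16Pw+\delta-2\sum_{j=1}^{\ell-1}(6d^{-1/4})^j\Delta_{s-j}.$$
For $s\le-\ell$ we have $\Delta_s\le1$. By induction, both the subtracted term and $\Delta_s$ are at most $d^{-(s+\ell)/5}$. For $s\ge1$ this is below $\delta$, so $w\ge0$ at time $s$ as well.

(iii) Apply (ii) to $\psi=\min(v_1+e^{-7\ell}s_+,\,v_2)$, for which $\Gamma_y(\psi)\ge\gamma(\psi(y))-Ce^{-7\ell}$.

The last claim holds because $\Gamma$ is odd. ∎

## Paramagnet

We prove (a). For $b<1$ we simply have $m_{t+1}\le bm_t$. So let $1\le b\le b_*-e^{-\ell}$, which gives $\varepsilon\le-e^{-\ell}/2$. By (8), Lemma 2(iii) applies on $[-1,-\theta]$. Thus $|\phi|\le\theta$ for $s\ge\tau_1$ in every clean cone.

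Take $x$ on level $t\ge2\tau_1$, and let $u^+\ge u^-$ be the conditional means of $\sigma^\pm$ given level $t-3\ell$. Except with probability $2\eta$, we have $|u^\pm|\le2\theta$ at depths up to $\ell$. Then, for $N<\ell$ and on the segment between $u^-$ and $u^+$, the derivative $\partial_y\Pi_N^x$ differs from its value at 0 by at most $C\theta d^{-N/4}p_{N+1}(x,y)$.

Subtracting the two equations (2) and taking expectations gives
$$m_t\le\sum_{N<3\ell}\tilde a_Nm_{t-1-N}+C\eta.$$
Here $\tilde a_N=a_N+C\theta d^{-N/4}$ for $N<\ell$, and $\tilde a_N=d^{-N/4}$ otherwise. Thus $\sum\tilde a_N\le1-|\varepsilon|/2$ and $\sum(N+1)|\tilde a_N|\le2$.

Sum this inequality over $n=\lceil16e^\ell\rceil$ consecutive levels. Since $m_t$ decreases,
$$\tfrac12|\varepsilon|\,n\,m_{t+n}\le2m_{t-3\ell}+Cn\eta,\qquad\text{so}\qquad m_{t+n}\le\tfrac12m_{t-3\ell}+Ce^\ell\eta.$$
Iteration gives $m_\tau\le\exp(-e^{7\ell})$.

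A disagreement of $\sigma^\pm$ at a site on level $t+\tau$ requires two independent events. One of its at most $(\tau+1)^d$ ancestors on level $t$ must disagree, and the runs restarted from all up and all down on level $t$ must disagree at the site. Hence
$$m_{t+\tau}\le(\tau+1)^dm_\tau m_t\le m_t/2.$$
This proves (a).

## Contours

In this section $\tau$ may be any positive integer. Split the $d$ directions into $K\ge2$ nearly equal groups $I_k$, and set
$$q_k=|I_k|/d,\qquad\xi_k(x)=\sum_{i\in I_k}x_i-q_kt(x).$$
Then $\sum_k\xi_k=0$ and $|\xi_k(x)|\le|x|_1$. Distances are measured in $|\cdot|_1$.

**Lemma 3.** *On the levels $t_0+j\tau$, $j\ge0$, let some sites be bad and some be faults. Assume:*

*(i) Every bad site $x$ which is not a fault has $j\ge1$. For each $k$ it has a bad ancestor $f_k(x)$ at depth $\tau$ with $\xi_k(f_k(x)-x)\ge q_k$.*

*(ii) Any $n$ sites, of which those on a common level are more than $4\tau$ apart, are all faults with probability at most $p^n$, where $p\le d^{-200K^2\tau^2}$.*

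*Then each site is bad with probability at most $\sqrt p$. For periodic levels with large $L$, the bound on level $t$ is $\sqrt p+(t+1)L^de^{-cL}$.*

*Proof.* Count all faults as bad. On each level choose a maximal set of faults more than $4\tau$ apart, called *centres*. Join every other fault to one centre on its level within distance $4\tau$, and join every remaining bad site $x$ to all $f_k(x)$.

A *cluster* is the set of sites on one level in a component of this graph restricted to that level and the lower ones. It consists either of the faults belonging to one centre, or of non-faults only.

The *span* of $K$ *poles* $z_1,\dots,z_K$ is $\sum_k\xi_k(z_k)$. It is at most $D=4K\tau$ if all poles are within $4\tau$ of one point. We claim that poles in one cluster lie in a subset $G$ of its component, connected by steps of length at most $4\tau$, which contains $n\ge1$ centres and satisfies
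$$|G|\le Kr+(K+1)n,\qquad r+\text{span}\le D(2n-1)$$
for some $r\ge0$. For a cluster of faults, take the poles and the centre, with $r=0$.

Otherwise we use induction on the level. The sites $z_k'=f_k(z_k)$ have a span larger by at least 1. The clusters one step lower in the component are connected by *forks*, that is, pairs $\{f_k(z),f_{k'}(z)\}$. Take a minimal tree of $h$ clusters and $h-1$ forks which connects all $z_k'$.

Give each cluster or fork of the tree, as its $k$-th pole, the point by which one leaves it towards $z'_k$. The cluster containing $z_k'$ gets $z_k'$ itself. For every $k$, each junction of a fork and a cluster supplies the $k$-th pole of exactly one of the two. Since $\sum\xi_k=0$, all these spans add up to the span of the $z_k'$.

By minimality, every fork end is a pole of its cluster. So the $z_k$, together with the disjoint sets $G_1,\dots,G_h$ given by induction, form a connected set $G$. With $r=1+\sum r_i$ and $n=\sum n_i$,
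$$r+\text{span}\le\sum_iD(2n_i-1)+(h-1)D=D(2n-1).$$
This proves the claim.

If $x$ is bad, take all poles equal to $x$. The span is zero, so $|G|\le9K^2\tau n$. Some walk from $x$ with $18K^2\tau n$ positions therefore visits $n$ centres. Each step, together with a mark saying whether it is a new centre, has at most $2(2d+1)^{4\tau}\le d^{5\tau}$ choices. The probability is thus at most $\sum_{n\ge1}(d^{90K^2\tau^2}p)^n\le\sqrt p$.

In the periodic case, lift the configuration to $\mathbb Z^d$. Walks with at most $\Lambda=\lfloor L/(10\tau)\rfloor$ positions are counted as before. A longer walk has a piece with $\Lambda$ positions which visits at least $\Lambda/(36K^2\tau)$ centres. For each of the at most $(t+1)L^d$ starting points on the torus, such a piece exists with probability at most $d^{-\tau\Lambda/2}$. ∎

## Ferromagnet

We prove (b), first for $b_*+e^{-\ell}\le b\le1+1/\ell$. Here $e^{-\ell}/2\le\varepsilon\le2/\ell$. Take $K=3$, and let $\xi$ be one of the three forms, with $q=\frac13+o(1)$.

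**Fronts.** Sum the weights $\partial_y\Gamma_x(0)$ against the depth of $y$, against $\xi(y-x)^2$, and against $-\xi(y-x)^3$. By (6) the parents dominate, and the three sums are
$$D_1=1+o(1),\qquad D_2=q(1-q)+o(1),\qquad D_3=q(1-q)(1-2q)+o(1).$$
All three are positive. Define
$$\mu=\sqrt{\varepsilon/\omega},\qquad\nu=\sqrt{\varepsilon/D_2},\qquad\alpha=\frac{D_3\nu}{6D_2},\qquad c_0=\frac{D_3\,\varepsilon}{15D_1D_2},$$
$$U(r)=\tanh r-\frac{12\alpha}5\operatorname{sech}^2r\,\ln\cosh r-\frac\alpha{10},\qquad\Psi(r)=\mu U(\nu r).$$
We claim that $\psi(y)=\Psi(\xi(y)+c_0t(y)+\text{const})$ satisfies the inequality required in Lemma 2(ii).

We have $\Psi^{(j)}=O(\varepsilon^{(j+1)/2})$ for $j\le4$. Expand the odd function $\Gamma_x$ to third order at 0, and then expand $\psi$ around $x$. The remainders are controlled by (6). The first moments in $\xi(y-x)$ of the linear and cubic coefficients vanish: these coefficients are invariant under permutations of the directions, and $\xi$ averages to zero under them. Therefore
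$$\begin{aligned}\Gamma_x(\psi)-\psi(x)&=\varepsilon\Psi-\omega\Psi^3-c_0D_1\Psi'+\tfrac12D_2\Psi''-\tfrac16D_3\Psi'''+O(\varepsilon^{5/2})\\&=\varepsilon\mu\big[U-U^3+\tfrac12U''-\alpha U'''-\tfrac25\alpha U'+O(\varepsilon)\big].\end{aligned}$$
In the bracket, $\tanh r$ cancels the terms of order zero in $\alpha$. Direct differentiation gives
$$\Big(\tfrac12\partial_r^2+1-3\tanh^2r\Big)\Big(-\tfrac{12}5\operatorname{sech}^2r\,\ln\cosh r\Big)=\tanh'''r+\tfrac45\operatorname{sech}^2r.$$
So the bracket equals $\alpha(\frac15+\frac1{10}\operatorname{sech}^2r)+O(\varepsilon)$. Since $\alpha$ is of order $\sqrt\varepsilon$, we obtain $\Gamma_x(\psi)-\psi(x)\ge c\varepsilon^2\ge6\delta$, as claimed.

**Blocks.** By (8), Lemma 2(iii) applies on $[-1,-\mu(1+\alpha/20)]$ and on $[\theta,\mu(1-\alpha/20)]$. For $s\ge\tau_1$ in a clean cone, it gives
$$|\phi|\le\mu(1+\alpha/20),\qquad\text{and}\quad\phi\ge\mu(1-\alpha/20)\ \text{ if }\phi\ge\theta\text{ on the base}.\tag{10}$$

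On the levels $3\ell+j\tau$, call $x$ *good* if $\phi\ge\theta$ at all depths $0,\dots,2\ell-1$, and bad otherwise. Call it a fault if its cone of height $\tau$ (height 0 when $j=0$) is not clean.

Sites on one level more than $4\tau$ apart share no ancestor down to depth $2\tau$. Their faults are therefore independent under the conditioning in Lemma 2(i). Keeping only the even or only the odd $j$, whichever holds more of the sites, gives assumption (ii) of Lemma 3 with $p=\sqrt\eta$.

We check assumption (i). A non-fault with $j=0$ is good, since $\phi\ge3^{-3\ell}-\delta\ge\theta$ below it. Now let $x$ be a non-fault with $j\ge1$, and suppose that all its ancestors $y$ at depth $\tau$ with $\xi(y-x)\ge1$ are good. It suffices to show that $x$ is good. Take
$$\psi(y)=\Psi\big(\xi(y-x)+c_0s(y)-5\tau_1\big)$$
and consider the sites with $\tau_1<s\le\tau_1+2\ell$.

- If $\xi(y-x)\ge2\tau_1$, all ancestors of $y$ at time 0 are good. By (10), $\phi(y)\ge\mu(1-\alpha/20)\ge\psi(y)$.
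- Otherwise the argument of $\Psi$ is below $-\tau_1$. Then $\psi(y)\le-\mu(1+\alpha/20)\le\phi(y)$.

Lemma 2(ii), with these levels as base, gives $\phi\ge\psi$ above them. Since $c_0\tau\ge ce^{8\ell}\gg\tau_1$, we have $\psi\ge\mu/2\ge\theta$ at depths less than $2\ell$. So $x$ is good.

Lemma 3 now applies. Except with probability $\eta+(\tau+1)^d\eta^{1/4}=o(\mu)$, a site $x$ is not a fault and all its ancestors at depth $\tau$ are good. Since $m_{t(x)}=E\phi(x)$, (10) gives
$$m=(1+o(1))\,\mu=(1+o(1))\sqrt{3(b-b_*)}=(1+o(1))\,m_{CW}(b/b_*).$$

**Lower temperatures.** Now let $b\ge1+1/\ell$. Put $f(v)=\tanh bv$, $\mu=m_{CW}(b)\ge\ell^{-1/2}$, $\theta_\pm=\mu(1\pm1/\ell)$ and $K=\ell^3$. We have $f(\mu/2)=\mu/(1+\sqrt{1-\mu^2})\ge\mu/2+\mu^3/8$. Concavity then gives
$$f(\theta_-)-\theta_-\ge6/K,\qquad v-f(v)\ge6/K\quad(v\ge\theta_+).$$

Use Lemma 3 with $\tau=t_0=1$. Call $x$ bad if $P\sigma(x)<\theta_-$; no site on level 1 is bad. Call a higher site a fault if the average of $\operatorname{sign}(f(\theta_-)-X_y)$ over its parents is below $f(\theta_-)-1/K$. Hoeffding's inequality gives assumption (ii) with $p=e^{-d/(2K^2)}$.

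A bad non-fault has more than $2d/K$ bad parents. For each $k$, one of them lies in a direction outside $I_k$, which is assumption (i). Hence $m\ge\theta_--2\sqrt p$.

For the upper bound, take $x$ on level $K$. Except with probability $d^Kp$, the inequality $P\sigma\le Pf(P\sigma)+1/K$ holds at $x$ and at all its ancestors above level 1. The maximum of $P\sigma$ over these ancestors then drops by at least $5/K$ per level until it is below $\theta_+$, and it stays there. So $m\le\theta_++d^Kp$.

Thus $m=(1+o(1))m_{CW}(b)$. We may replace $b$ by $b/b_*$ because $b_*-1=o(1/\ell)$.

In both temperature ranges, the periodic form of Lemma 3 gives the same lower bound for $t\le e^{cL}$, after decreasing $c$. This proves (b).

## Series

In this section constants may depend on the order considered. Lemma 1 with a fixed large $\ell$ gives $a_N=O(d^{-N})$ for fixed $N$. Using (6) for the tail,
$$\sum_{N\le t}a_N(b_*)=1+O(d^{-t-1})\qquad\text{for each fixed }t.\tag{11}$$

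**All orders.** Start from independent spins with mean $v$. For a finite set $A$ on one level, let $\chi(A)$ be the derivative of $E\prod_{x\in A}\sigma(x)$ at $v=0$. Write $\chi_t$ for a single site on level $t$.

For this start, the telescoping adds $\sum_{N\le t}(M-1)(\Pi^x_N\circ g_{t-N})(v)$ to (2). By (5) this has norm $O(d^{-t-1})$. Hence
$$\chi_{t+1}=\sum_{N\le t}a_N\chi_{t-N}+O(d^{-t-1}),$$
and in particular $\chi_t=b^t+O(1/d)$. Subtracting $\chi_t$ times (11) and using induction on $t$ gives
$$\chi_{t+1}(b_*)-\chi_t(b_*)=O(d^{-t-1}).\tag{12}$$

Each $\chi(A)$, with $A$ fixed as $d$ grows, has an asymptotic expansion in $1/d$ with coefficients in $\mathbb Q[b]$. This is clear on level 0. On level $t$,
$$\chi(A)=E\Big[Z\prod_{x\in A}\tanh bP\sigma(x)\Big]_{v=0},$$
where $Z$ is the sum of the at most $|A|d^t$ relevant initial spins. By (4) and Azuma's inequality, $E|P\sigma(x)|^j=O(d^{-j/2})$. Replacing $\tanh$ by its Taylor polynomial of degree $j$ therefore costs $O(d^{t-j/2})$.

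Now expand the powers of $P\sigma$. By permutation symmetry we obtain finitely many terms $\chi(A')$ on level $t-1$, with coefficients in $\mathbb Q[b,1/d]$. This completes the induction.

So (12) has the form $b_*^t(b_*-1)+\sum_{j=1}^tr_j(b_*)d^{-j}=O(d^{-t-1})$ with $r_j\in\mathbb Q[b]$. The implicit function theorem at $b=1$ gives the expansion of $b_*$ to order $t$, with rational coefficients.

**First coefficients.** We need $a_2$ and $a_3$. Let $W=\Pi_0^x$, and label the parents of $x$ by their directions. Averaging $\tanh'''r=-2+8r^2+O(r^4)$ shows that the mixed third derivatives of $W$ at 0 equal
$$w_3=-2(b/d)^3\big(1-4b^2/d+O(d^{-2})\big).$$
For $n=1,2$ we have $\Pi_{n+1}=Q(M-1)H$ with $H=W\circ g_n$. Writing $W_{ij}=\partial_i\partial_jW$, we claim that, in norm,
$$(M-1)H=\sum_{i<j}\sum_z(1-v_z^2)\,(W_{ij}\circ g_n)\,\partial_zg_{n,i}\,\partial_zg_{n,j}+O(d^{-4}).\tag{13}$$

The displayed sum is $\frac12\sum_z(1-v_z^2)\partial_z^2H$. By Taylor's formula and (3), the error is at most a constant times
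$$\sum_z\|\partial_z^3H\|+\sum_{z\ne z'}\|\partial_z^2\partial_{z'}^2H\|.$$
A site at depth two has at most two children at depth one. So a derivative of order $r\ge1$ has norm $O(d^{-r})$ for $W$ and $g_1$, and $O(d^{-r-1})$ for $g_2$.

- For $n=1$ the first sum vanishes. The second has $O(d^4)$ terms of size $d^{-8}$ and $O(d^3)$ terms of size $d^{-7}$.
- For $n=2$, the terms containing at least two first derivatives of $g_2$ sum to $O(d^{-4})$. The others are $(W_{ij}\circ g_2)\,\partial_z\partial_{z'}g_{2,i}\,\partial_z\partial_{z'}g_{2,j}$. There are $O(d^4)$ of these, of size $d^{-8}$.

This proves (13).

By (3) and (4), $Q$ may be applied separately to the four factors in (13), with relative error $O(1/d)$. For $n=1$ the relative error is $O(d^{-2})$, because after applying $Q$, a derivative $\partial_y$ of any factor but the first gains $O(d^{-2})$.

Only the second factor is odd. Using (5) and symmetry, we evaluate the factors at $v=0$ after applying $Q$:

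- The first is $1-b^2/d+O(d^{-2})$.
- The second has slope $(d-2)w_3a_0^{n+1}(1+O(d^{-2}))$ along constant fields.
- For $n=1$, only $z=x-e_i-e_j$ contributes, and the last two factors are each $(a_0/d)(1+O(d^{-2}))$.
- For $n=2$, the $d$ sites $z=x-e_i-e_j-e_k$ contribute. For $k\ne i,j$, the last two factors are each $2\chi_2d^{-2}(1+O(1/d))$.

At $b=b_*$, equations (7) and (11) give $a_0=1+O(d^{-2})$ and $b_*=1+1/d+O(d^{-2})$. Then $\binom d2(d-2)w_3=-1+4/d+O(d^{-2})$, and so
$$a_2=-\frac1{d^2}+\frac5{d^3}+O(d^{-4}),\qquad a_3=-\frac4{d^3}+O(d^{-4}).$$
Inserting these and (7) into $a_0+a_2+a_3=1+O(d^{-4})$ gives the coefficients $1$, $\frac43$ and $\frac{11}3$. This proves (c).

## Conclusion

In high dimension the absence of feedback does not prevent ferromagnetism. The directed lattice orders at $k_BT_c/J=d-1-\frac1{3d}-\frac2{d^2}+\dots$. Below the critical window the lifetime of the magnetisation grows at least exponentially with the linear size, which excludes a size-independent Arrhenius law. The directed tree of [2] corresponds to $a_0=1$ and gives $d-1+\frac2{3d}+\dots$, so common ancestors lower $k_BT_c/J$ by about $1/d$.

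The proof does not describe the inside of the window $|b-b_*|<e^{-\ell}$. It therefore gives neither uniqueness of the transition point nor critical exponents at fixed $d$. The dimension it requires is very large, and random sequential updating and helical boundaries are not treated.
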